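\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{con}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\mathrm e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal radiation condition bounds and limiting absorption principle for repulsive Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact range of weights in the radiation condition bounds for $-\frac12\Delta-|x|^\epsilon+q$, $0<\epsilon\le2$, assuming no tangential regularity of $q$. For $q=0$ and $\epsilon<2$ the range is twice the known one, and its endpoint is attained. The Besov bound, the limiting absorption principle and Sommerfeld uniqueness are proved under a one-sided Dini condition, and for the inverted harmonic oscillator in sharper spaces than before. We also obtain the optimal H\"older exponent of the limiting resolvents. Examples show that the exponents and the Dini condition cannot be improved.
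\end{abstract}

\section{Introduction}

Let $d\ge1$ and $0<\epsilon\le2$. We are concerned with the behaviour near the real axis of the resolvent $R(z)=(H-z)^{-1}$ of
\[
H=-\tfrac12\Delta-|x|^\epsilon+q\quad\text{on }\cH=L^2(\R^d),
\]
where $q$ is real, locally bounded and $o(|x|^\epsilon)$ at infinity. Such an operator has a unique self-adjoint extension from $C_0^\infty(\R^d)$, see \cite[Section X.5]{RS}.

Itakura \cite{It1} proved a Besov bound for $R(z)$. Under an extra hypothesis on the full gradient of the long-range part of $q$, he also obtained radiation condition bounds, the limiting absorption principle and Sommerfeld uniqueness. In \cite{It2} he enlarged the range of weights for $\epsilon<2$ and short-range $q$. Here we determine the whole range, endpoints included, using only the radial derivative of $q$. We also show that the limiting absorption principle and Sommerfeld uniqueness need no extra hypothesis at all.

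The main step is an energy identity for the pair formed by the outgoing derivative of $R(z)\psi$ and, essentially, its angular Laplacian. The identity is coercive for exactly the admissible weights.

\subsection{Basic setting}

Put
\[
r=\max\{|x|,1\},\qquad f=1+\int_1^r s^{-\epsilon/2}\,ds,\qquad \kappa=\frac{2+\epsilon}{2-\epsilon}\in(1,\infty].
\]
Thus $f^\kappa\asymp r^{1+\epsilon/2}$ if $\epsilon<2$, and $f=1+\log r$ if $\epsilon=2$. We write $\partial_r$ and $\nabla^\perp$ for the radial and tangential parts of the gradient, and $\Delta_\Sp$ for the Laplacian of the unit sphere $\Sp$ (zero if $d=1$).

\begin{con}\label{c1}
We have $q=q_1+q_2$ with real $q_1\in C^1(\R^d)$ and $q_2\in L^\infty(\R^d)$, and $q_1=o(r^\epsilon)$ at infinity. There is a positive non-increasing function $m=m(r)$ with $\int_1^\infty m\,dr/r<\infty$ such that for $|x|>1$
\[
r\partial_r(r^{-\epsilon}q_1)\le m,\qquad |q_2|\le r^{\epsilon/2-1}m .
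\]
\end{con}

We say that $q$ is \emph{of order} $\rho>0$ if Condition~\ref{c1} holds with
\[
m=Cr^{1-\epsilon/2}f^{-1-\rho}\quad\text{and}\quad |q_1|\le r^\epsilon m .
\]
This is precisely the standing hypothesis \cite[Condition 1.1]{It1}.

Let $R_\nu=2^\nu$, let $F_\nu$ be the indicator of $\{R_\nu\le r<R_{\nu+1}\}$, $\nu\ge0$, and define $\B$ and $\B^*$ by the norms
\[
\|\psi\|_\B=\sum_{\nu\ge0}R_\nu^{1/2-\epsilon/4}\|F_\nu\psi\|,\qquad
\|\phi\|_{\B^*}=\sup_{\nu\ge0}R_\nu^{\epsilon/4-1/2}\|F_\nu\phi\| .
\]
The subspace $\B_0^*$ is given by $\|F_\nu\phi\|_{\B^*}\to0$, and $\cH_s=f^{-s}\cH$. By the Cauchy--Schwarz inequality
\begin{equation}\label{Bf}
\|\psi\|_\B\le C\sum_{j\ge0}2^{j/2}\|1_{\{2^j\le f<2^{j+1}\}}\psi\| ,
\end{equation}
so $\cH_s\subset\B$ for $s>1/2$. The right-hand side is the norm used in \cite{It1}. The two norms are equivalent for $\epsilon<2$. For $\epsilon=2$ our $\B$ is strictly larger and our $\B^*$ strictly smaller, so that our estimates are stronger.

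Throughout, $I$ is a bounded open interval and $I_\pm=\{\lambda\pm i\Gamma\mid\lambda\in I,\ 0<\Gamma<1\}$. Fix $r_I>2$ with $r_I^\epsilon\ge2|z|$ on $I_\pm$. For $r\ge r_I$ and $z\in\overline{I_\pm}$ the conjugate operator $A=\Re(-i\nabla f\cdot\nabla)$ and the asymptotic phase are
\begin{equation}\label{Aa}
A=-ir^{-\epsilon/2}\Bigl(\partial_r+\frac{d-1-\epsilon/2}{2r}\Bigr),\qquad
a=\sqrt{2(1+zr^{-\epsilon})}\pm\frac{i\epsilon}{4r^{1+\epsilon/2}}\Bigl(2-\frac{z}{r^\epsilon+z}\Bigr).
\end{equation}
We set $(A\mp a)\phi=0$ for $r<r_I$; that region is covered by Theorem~\ref{bb}.

\subsection{Results}

\begin{thm}\label{bb}
Under Condition~\ref{c1} there is $C>0$ such that for all $z\in I_\pm$, $\psi\in\B$ and $\phi=R(z)\psi$
\begin{equation}\label{besov}
\|\phi\|_{\B^*}+\|r^{-\epsilon/2}\nabla\phi\|_{\B^*}+\|r^{-\epsilon}\nabla^2\phi\|_{\B^*}+\|r^{-1/2-\epsilon/4}\nabla^\perp\phi\|\le C\|\psi\|_\B .
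\end{equation}
In particular the spectrum of $H$ is purely absolutely continuous.
\end{thm}

\begin{cor}\label{lap}
Assume Condition~\ref{c1}, and let $s>1/2$. Then $R(z)$ and $r^{-\epsilon/2}\nabla R(z)$ are uniformly continuous on $I_\pm$ in the norm of operators $\cH_s\to\cH_{-s}$. The boundary values $R(\lambda\pm i0)$ extend to bounded operators $\B\to\B^*$. For $\psi\in\B$ we have $(A\mp a)R(\lambda\pm i0)\psi\in\B_0^*$, and $R(\lambda\pm i0)\psi$ is the only $\phi\in L^2_{\rm loc}$ with
\[
(H-\lambda)\phi=\psi,\qquad \liminf_{\nu\to\infty}\|F_\nu(A\mp a)\phi\|_{\B^*}=0 .
\]
\end{cor}

\begin{thm}\label{hol}
Let $q$ be of order $\rho$, and let $s>1/2$. Suppose that either $0<\omega<1$ and $\omega\le\min\{s-1/2,\rho\}$, or $\omega=1<\min\{s-1/2,\rho\}$. Then for $z,z'\in I_+$, and for $z,z'\in I_-$,
\begin{equation}\label{holder}
\|R(z)-R(z')\|_{\cH_s\to\cH_{-s}}\le C|z-z'|^\omega ,
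\end{equation}
and the same holds for $r^{-\epsilon/2}\nabla R(z)$.
\end{thm}

For our main result the radial derivative has to be bounded from both sides.

\begin{con}\label{c2}
Condition~\ref{c1} holds, and $|q_1|+r|\partial_rq_1|\le Cr^\epsilon m$ for $|x|>1$.
\end{con}

\begin{thm}\label{main}
Under Condition~\ref{c2} there is $C>0$ such that for all $z\in I_\pm$, $\psi\in\B$, $\phi=R(z)\psi$ and $n\ge0$
\begin{multline}\label{kernel}
\|F_n(A\mp a)\phi\|_{\B^*}+\|F_nr^{-2-\epsilon}\Delta_\Sp\phi\|_{\B^*}\\
\le C\sum_{\nu\ge0}\min\{1,R_\nu/R_n\}^{2+\epsilon}\bigl(\|F_\nu\psi\|_\B+m(R_\nu)\|\psi\|_\B\bigr).
\end{multline}
\end{thm}

In terms of powers of $f$ we obtain the following.

\begin{thm}\label{rcb}
Let $q$ be of order $\rho$, and let $\beta\ge0$. The assertions below hold uniformly in $z\in I_\pm$, for $\psi\in f^{-\beta}\B$ and $\phi=R(z)\psi$.
\begin{enumerate}
\item[(1)] Assume Condition~\ref{c2}. If $\beta\le\min\{\rho,2\kappa\}$, the case $\beta=\rho=2\kappa$ excepted, then
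\begin{equation}\label{rad}
\|f^\beta(A\mp a)\phi\|_{\B^*}\le C\|f^\beta\psi\|_\B .
\end{equation}
\item[(2)] If moreover $|\nabla^\perp q_1|\le Cr^{\epsilon-1}m$ and $\beta<\min\{\rho,\kappa\}$, then
$\|f^\beta r^{-1/2-\epsilon/4}\nabla^\perp\phi\|\le C\|f^\beta\psi\|_\B$.
\item[(3)] Without Condition~\ref{c2}, the bound \eqref{rad} holds for $\beta<\min\{\rho/2,\kappa\}$.
\end{enumerate}
\end{thm}

By Corollary~\ref{lap} all these estimates remain valid at $z=\lambda\pm i0$. They are optimal in the following sense.

\begin{thm}\label{opt}
Let $0\in I$.
\begin{enumerate}
\item[(1)] Let $m>0$ be non-increasing with $\int_1^\infty m\,dr/r=\infty$. Then \eqref{besov} fails for some bounded radial $q$ with $|q|\le r^{\epsilon/2-1}m$ for large $r$.
\item[(2)] Let $d\ge2$ and $\rho>0$. If $\beta$ is outside the range of Theorem~\ref{rcb}(1), then \eqref{rad} fails for some $q$ of order $\rho$ satisfying Condition~\ref{c2}.
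\item[(3)] For $q=0$, \eqref{holder} fails if $\omega>s-1/2$. For $0<\rho<1$ there is $q$ of order $\rho$ for which it fails for all $\omega>\rho$ and all $s$.
\item[(4)] Let $d\ge2$, $\epsilon<2$ and $\kappa<\rho\le2\kappa$. There is a smooth $q$ of order $\rho$ for which \eqref{rad} fails for all $\beta>\max\{\kappa,\rho-\kappa/6\}$.
\end{enumerate}
\end{thm}

Part (4) shows that Condition~\ref{c2} cannot be dropped from Theorem~\ref{rcb}(1). We do not determine the exact range of $\beta$ in its absence: a gap remains between Theorems~\ref{rcb}(3) and \ref{opt}(4).

Let us compare with earlier work. In \cite[Theorem 1.5, Corollary 1.6]{It1} the perturbation is of order $\rho$ and $|\nabla q_1|\le Cr^{\epsilon/2}f^{-1-\tau}$. This implies the hypotheses of Theorem~\ref{rcb}(1),(2) with order $\min\{\rho,\tau\}$. The ranges obtained there are
\[
\beta<\beta_c=\min\{\rho,\tau,\epsilon',1+\epsilon/2\},\qquad
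\omega<\min\Bigl\{\frac{2s-1}{2s+1},\frac{\beta_c}{\beta_c+1}\Bigr\},
\]
where $\epsilon'=2\epsilon/(2-\epsilon)$, or $\epsilon'=2$ if $\epsilon=2$. The phase in \cite{It1} differs from ours by $O(m+r^{-1-3\epsilon/2})$, which is immaterial in that range. The quadratic form estimated there contains, besides the tangential term in Theorem~\ref{rcb}(2), a decaying multiple of the full gradient, which we leave out.

The best previous range is in \cite{It2}. It concerns $\epsilon<2$ and short-range potentials with $|\partial^jq|\le Cf^{-1-j-\rho_0}$, $j=0,1$. These are of order $\rho=\rho_0+2/(2-\epsilon)$ and satisfy Condition~\ref{c2}. For them \cite{It2} gives $\beta<\min\{\rho,\kappa\}$ and the H\"older exponent $s-1/2$ for small $s$, with a phase containing the correction term of \eqref{Aa}. Thus Theorem~\ref{rcb}(1) is new even for $q=0$. For $\epsilon=2$, Theorem~\ref{main} also allows weights that are exponential in $f$, up to $r^4$.

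Limiting absorption principles for potentials tending to $-\infty$ go back to Ben-Artzi \cite{BA} and J\"ager and Rejto \cite{JR}; see \cite{BCHM} for an approach by Mourre theory. For decaying potentials, Larsen \cite{La} proved the Besov bound under a one-sided Dini condition, and the limiting absorption principle under a bound on the full gradient. Strong radiation condition bounds for decaying potentials, with an eikonal phase and more derivatives of the potential, are found in \cite{HS,IS2}.

We view the equation as an ordinary differential equation with operator coefficients, as in \cite{Sa}. Lemma~\ref{first} is a version of the weighted commutator estimates of \cite{IS1,It1}, with an integrating factor as in \cite{La}, and the compactness argument for Theorem~\ref{bb} follows \cite{IS1,It1}. Lemma~\ref{second} is a stationary counterpart of the commutation of the wave equation with $r^2\partial_r$ in \cite{AAG}. Expressing $R(z)^2$ through a commutator is familiar from Mourre theory \cite{JMP}.

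Section~2 reduces the problem to a half-line. Theorem~\ref{bb}, Corollary~\ref{lap} and Theorem~\ref{hol} are proved in Section~3, Theorems~\ref{main} and \ref{rcb} in Section~4, and Theorem~\ref{opt} in Section~5. The appendix contains the Rellich theorem that we need.

\subsection{Classical orbit}

The following heuristics explain the exponents and are not used later. Along an escaping orbit for $q=0$ the speed is about $\sqrt2r^{\epsilon/2}$, so $f$ measures time. Angular momentum is conserved, so the angle between the velocity and the radial direction is of size $r^{-1-\epsilon/2}$, which is $f^{-\kappa}$ for $\epsilon<2$. This limits tangential estimates to $\beta<\kappa$. The quantity $A-a$ measures one minus the cosine of that angle, and should therefore decay like $f^{-2\kappa}$. A perturbation of order $\rho$ can reflect an amplitude $\int_f^\infty s^{-1-\rho}ds\asymp f^{-\rho}$, which accounts for the other restriction.

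\section{Preliminaries}

We treat the upper sign, $z=\lambda+i\Gamma$; the lower one follows by complex conjugation. Constants do not depend on $z\in I_+$ or on $\psi$. Set
\[
\gamma=1+\epsilon/2,\qquad\alpha=\epsilon/\gamma\in(0,1],\qquad t=\sqrt2\,r^\gamma/\gamma,\qquad w=r^{-\epsilon}.
\]
Radial functions are regarded as functions of $t$, and a prime denotes $d/dt$. Then $w$ is a constant multiple of $t^{-\alpha}$, $f'=w/\sqrt2$, $tf'\le f\le Ct$ and $tf'/f\to1/\kappa$.

Suppose $(H-z)\phi=\psi$. For $|x|>1$ define the $L^2(\Sp)$-valued functions
\[
v(t)=r^{(d-1)/2+\epsilon/4}\phi(r\,\cdot),\qquad g(t)=w\,r^{(d-1)/2+\epsilon/4}\psi(r\,\cdot).
\]
The norm and inner product of $L^2(\Sp)$ are $|\cdot|$ and $\ip{\cdot}{\cdot}$, antilinear in the first entry. Let $t_\nu=t(R_\nu)$, $S_\nu=[t_\nu,t_{\nu+1})$ and $\|v\|_\nu^2=\int_{S_\nu}|v|^2dt/t$. Then, for $\nu\ge1$,
\[
\int_{|x|>1}|\phi|^2dx=\int|v|^2df,\qquad \|v\|_\nu\asymp\|F_\nu\phi\|_{\B^*},\qquad\|tg\|_\nu\asymp\|F_\nu\psi\|_\B .
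\]
In polar coordinates the equation becomes
\begin{equation}\label{ode}
v''+(k^2-M)v=-h,\qquad k^2=1+zw,\quad M=t^{-2}\Lambda+p,\quad h=g-p_2v,
\end{equation}
where
\[
\Lambda=-\gamma^{-2}\Delta_\Sp\ge0,\qquad p=wq_1+c_0t^{-2},\qquad p_2=wq_2,\qquad c_0=\frac{(d-2)^2}{4\gamma^2}-\frac14 .
\]
Put $\hat m=m+t^{-2}$ and $\eta=m+t^{-\alpha}$. Both are decreasing and integrable against $dt/t$. Condition~\ref{c1} gives
\begin{equation}\label{pbd}
|p|\le m_0,\qquad tp'\le C\hat m,\qquad t|p_2|\le Cm,
\end{equation}
with some non-increasing $m_0(t)\to0$. If $q$ is of order $\rho$ we take $m_0=C\hat m$.

For $r\ge r_I$ let $\Re k>0$, and set
\[
\mu=ik-\frac{k'}{2k},\qquad b=\Im\mu,\qquad p_3=\mu'+\mu^2+k^2=\Bigl(\frac{k'}{2k}\Bigr)^2-\Bigl(\frac{k'}{2k}\Bigr)',\qquad W=v'-\mu v .
\]
The function $(A-a)\phi$ corresponds to $-i\sqrt2\,W$ in the same way as $\phi$ corresponds to $v$. Since $0\le\Im k\le C\Gamma w$,
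\begin{equation}\label{mubd}
\begin{gathered}
|b-1|+t|b'|\le Ct^{-\alpha},\qquad |p_3|+t|p_3'|\le Ct^{-2-\alpha},\\
-Ct^{-1-\alpha}\le-\Re\mu\le C(\Gamma w+t^{-1-\alpha}).
\end{gathered}
\end{equation}
Equation \eqref{ode} is equivalent to
\begin{equation}\label{sys}
v'=\mu v+W,\qquad W'=-\mu W+(M-p_3)v-h .
\end{equation}
The flux $\mathcal J=\Im\ip v{v'}$ satisfies, by Green's formula,
\begin{equation}\label{flux}
\mathcal J=b|v|^2+\Im\ip vW=-\sqrt2\int_{|x|<r}\bigl(\Gamma|\phi|^2+\Im\bar\phi\psi\bigr)dx .
\end{equation}

\begin{lem}\label{ell}
If $\phi,\psi\in L^2_{\rm loc}$ and $(H-z)\phi=\psi$, then $\phi\in H^2_{\rm loc}$ and
\[
\|F_\nu r^{-\epsilon/2}\nabla\phi\|+\|F_\nu r^{-\epsilon}\nabla^2\phi\|\le C\sum_{|j-\nu|\le1}\bigl(\|F_j\phi\|+\|F_j\psi\|\bigr).
\]
\end{lem}

\begin{proof}
We have $|\Delta\phi|\le C(r^\epsilon|\phi|+|\psi|)$. Apply the interior elliptic estimate on a boundedly overlapping family of balls of radius $R_\nu^{-\epsilon/2}/4$.
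\end{proof}

In particular $v\in H^j_{\rm loc}(H^{2-j}(\Sp))$ for $j=0,1,2$. Mollification in $t$ then shows that the quadratic expressions below are locally absolutely continuous and can be differentiated by the product rule.

Now let $\Gamma>0$, $\psi\in\B$ and $\phi=R(z)\psi$, and put
\[
L=\|\phi\|_{\B^*}+\|\psi\|_\B,\qquad \ell=t^{-2}\ip v{\Lambda v},\qquad \Xi=|v|^2+|v'|^2+\ell+|t^{-2}\Lambda v|^2 .
\]
Lemma~\ref{ell} and the identity $\Gamma\|\phi\|^2=-\Im\int\bar\phi\psi\,dx$ give
\begin{equation}\label{Xi}
\int_{S_\nu}\Xi\,\frac{dt}t\le CL^2,\qquad \Gamma\|\phi\|^2\le L\|\psi\|_\B,\qquad \Gamma\int_{t_1}^\infty\Xi\,df\le CL^2 .
\end{equation}
We shall integrate differential inequalities from $t_*$ to $\infty$. Here $\nu_*$ is a large integer independent of $z$ and $\psi$, and $t_*\in S_{\nu_*}$ is chosen so that $\Xi(t_*)\le CL^2$. By \eqref{Xi}, $f\,\Xi\to0$ along a sequence $t\to\infty$. Hence boundary terms of size $O(f\,\Xi)$ at infinity can be discarded.

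\section{Besov bound}

Condition~\ref{c1} is in force in this section.

\subsection{Commutator estimate}

\begin{lem}\label{first}
Fix $\theta_0<2$ and take $\nu_*$ large. Let $\Theta=O(f)$ be positive and locally Lipschitz, with $0\le t\Theta'\le\theta_0\Theta$ for $t\ge t_{\nu_*}$. Then, with $C$ independent of $\Theta$,
\[
\int_{t_*}^\infty\Bigl(\Theta'|W|^2+\frac\Theta t\ell+\Theta\ip v{|p'|v}\Bigr)dt
\le C\Theta(t_*)L^2+C\int_{t_*}^\infty\bigl(B|v|^2+\Theta|W||g|\bigr)dt,
\]
where $B=\Theta\hat m/t+m_0(\Theta'+\Theta\eta/t+\Theta\Gamma w)$.
\end{lem}

\begin{proof}
Let $E=|W|^2-\ip v{Mv}$. By \eqref{sys},
\[
E'=-2\Re\mu\,\bigl(|W|^2+\ip v{Mv}\bigr)+\frac2t\ell-\ip v{p'v}-2\Re\ip W{h+p_3v}.
\]
From \eqref{pbd} we have $-p'\ge|p'|-C\hat m/t$, and $|W||(p_2-p_3)v|\le C(\eta|W|^2+\hat m|v|^2)/t$. With \eqref{mubd} this yields
\[
E'\ge-C_1\frac\eta t(|W|^2+\ell)+\frac2t\ell+\ip v{|p'|v}-C\Bigl(\frac{\hat m}t+m_0\frac\eta t+m_0\Gamma w\Bigr)|v|^2-2|W||g| .
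\]
The factor $\varrho=\exp(-C_1\int_t^\infty\eta\,ds/s)$ is bounded above and below, and
\[
\varrho^{-1}(\varrho\Theta E)'\ge\Theta'|W|^2+(2-\theta_0-2C_1\eta)\frac\Theta t\ell+\Theta\ip v{|p'|v}-CB|v|^2-2\Theta|W||g| .
\]
Since $\eta\to0$, integration proves the lemma.
\end{proof}

Apply the lemma to $\Theta=\min\{1,t/t_{n+1}\}$, $n>\nu_*$. As $n\to\infty$, each of
\[
\Theta(t_*),\qquad \sum_\nu\sup_{S_\nu}\,(\Theta\eta+m_0t\Theta'),\qquad \sup m_0\Theta
\]
tends to $0$. By \eqref{Xi} there are therefore constants $\delta_n\to0$, independent of $z$ and $\psi$, with
\begin{equation}\label{tail}
\|W\|_n^2\le\delta_nL^2+CL\sum_\nu\min\{1,t_\nu/t_n\}\|F_\nu\psi\|_\B .
\end{equation}

\subsection{Besov boundedness}

\begin{proof}[Proof of Theorem~\ref{bb}]
By \eqref{flux}, $|v|^2\le C(|W|^2+L\|\psi\|_\B)$ for large $t$. Together with \eqref{tail} this gives
\begin{equation}\label{vtail}
\|F_n\phi\|_{\B^*}^2\le C\delta_nL^2+CL\|\psi\|_\B,\qquad n>\nu_* .
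\end{equation}
Suppose the bound on $\|\phi\|_{\B^*}$ is false. Then there are $\phi_j=R(z_j)\psi_j$ with $\|\phi_j\|_{\B^*}=1$, $\|\psi_j\|_\B\to0$ and $z_j\to z\in\overline{I_+}$. By Lemma~\ref{ell} a subsequence converges in $L^2_{\rm loc}$ to a solution of $(H-z)\phi=0$. By \eqref{vtail}, for large $j$ the norm $\|\phi_j\|_{\B^*}$ is attained in a fixed ball, so $\phi\ne0$. The same inequality shows $\phi\in\B_0^*$. If $z$ is real this contradicts Theorem~\ref{rellich}. If not, $\|\phi_j\|\to0$ by \eqref{Xi}, again a contradiction.

Hence $L\le C\|\psi\|_\B$. Lemma~\ref{ell} bounds the next two terms of \eqref{besov}, and Lemma~\ref{first} with $\Theta=1$ bounds the last. Absolute continuity follows from Stone's formula.
\end{proof}

\subsection{Limiting absorption principle}

\begin{proof}[Proof of Corollary~\ref{lap}]
We begin with uniqueness. If $(H-\lambda)\phi=0$, then $\mathcal J=0$ by \eqref{flux}, so $|v|\le2|W|$ for large $t$. If also $\liminf\|W\|_\nu=0$, Theorem~\ref{rellich} gives $\phi=0$.

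Suppose that $R(z)$ is not uniformly continuous. Then there are $z_j,z_j'\to\lambda\in\overline I$ and unit vectors $\psi_j\in\cH_s$ such that $(R(z_j)-R(z_j'))\psi_j$ stays away from $0$ in $\cH_{-s}$. Passing to a subsequence, $\psi_j$ converges weakly to some $\psi$. By Theorem~\ref{bb} we may also assume that $R(z_j)\psi_j$ and $R(z_j')\psi_j$ converge in $H^1_{\rm loc}$ and in $\cH_{-s}$. The right-hand side of \eqref{tail} tends to $0$ uniformly on the unit ball of $\cH_s$. So both limits solve $(H-\lambda)\phi=\psi$ with $\|W\|_n\to0$, and they coincide by uniqueness. This is a contradiction. The statement on the gradient follows by applying Lemma~\ref{ell} to
\begin{equation}\label{diff}
(H-z)\bigl(R(z)-R(z')\bigr)\psi=(z-z')R(z')\psi .
\end{equation}
By density and Theorem~\ref{bb}, $R(z)\psi$ converges in $H^2_{\rm loc}$ as $z\to\lambda$ for every $\psi\in\B$. The bounds \eqref{besov} and \eqref{tail} pass to the limit, and the remaining assertions follow.
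\end{proof}

\begin{proof}[Proof of Theorem~\ref{hol}]
Decreasing $\rho$ and $s$, we may assume that $\rho=s-1/2\in(0,\kappa)\setminus\{1\}$ and $\omega=\min\{\rho,1\}$. Then $t^{-1}\le Cf^{-\rho}$, $\hat m\le Cm\le Cf^{-\rho}$ and $fm/t\le Cf^{-\rho}f'$. Set $K=\Gamma^{\omega-1}$. It suffices to prove
\begin{equation}\label{square}
\|R(z)^2\|_{\cH_s\to\cH_{-s}}\le CK .
\end{equation}
Indeed, \eqref{holder} then follows by integrating $dR/dz=R^2$ along the polygon $z$, $z+i\delta$, $z'+i\delta$, $z'$ with $\delta=|z-z'|$. The gradient is again handled by \eqref{diff}.

\emph{Step 1.} Since $H$ is real, $\int\psi_1R(z)^2\psi_2\,dx=\int\phi_1\phi_2\,dx$, where $\phi_j=R(z)\psi_j$. Let $\|\psi_j\|_{\cH_s}\le1$. By \eqref{Bf},
\[
\|1_{\{f>1/\Gamma\}}\psi_j\|_\B\le C\Gamma^\omega,\qquad\|f1_{\{f\le1/\Gamma\}}\psi_j\|_\B\le CK .
\]
As $\|R(z)\psi\|\le C\Gamma^{-1/2}\|\psi\|_\B$, the parts of $\psi_j$ in $\{f>1/\Gamma\}$ contribute $O(K)$. So we may assume $\|\psi_j\|_\B\le C$ and $\|f\psi_j\|_\B\le CK$. We use the same $t_*$ for $j=1,2$.

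\emph{Step 2.} Drop the index $j$; integrals run over $t\ge t_*$. By \eqref{Xi}, $\int_{f\le X}\Xi\,df\le C\min\{X,1/\Gamma\}$, and hence $\int f^{-\rho}\Xi\,df\le CK$. Multiply $\mathcal J'=-\Gamma w|v|^2-\Im\ip vg$ by $f^{1-\rho}$ and integrate by parts. This gives $\Gamma\int f^{1-\rho}|v|^2df\le CK$. Now use Lemma~\ref{first} with $\Theta=f$, for which $B\le C(f^{-\rho}+\Gamma f^{1-\rho})f'$. Altogether
\begin{equation}\label{moments}
\int\Bigl(\frac ft\ell+f\ip v{|p'|v}+f^{-\rho}f'\,\Xi\Bigr)dt\le CK .
\end{equation}

\emph{Step 3.} Write $(u_1,u_2)=\int_\Sp u_1u_2$ for the bilinear pairing, and put
\[
U=(v_1,v_2),\qquad Q=(v_1',v_2')+k^2U-(v_1,Mv_2),\qquad\Phi=\frac1{2k}\int_{t_*}^t\frac wk\,ds .
\]
Then $2k^2\Phi'+(k^2)'\Phi=w$, $|\Phi|\le Cf$ and $|\Phi'|+t|\Phi''|\le Cw$. By \eqref{ode},
\begin{align*}
Q'&=(k^2)'U-(v_1,M'v_2)-(h_1,v_2')-(v_1',h_2),\\
Q-\tfrac12U''&=2k^2U-2(v_1,Mv_2)+\tfrac12(h_1,v_2)+\tfrac12(v_1,h_2).
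\end{align*}
Consequently
\begin{equation}\label{bilinear}
\begin{split}
wU={}&\bigl(\Phi Q-\tfrac12\Phi'U'\bigr)'+2\Phi'(v_1,Mv_2)+\Phi(v_1,M'v_2)+\tfrac12\Phi''U'\\
&+\Phi\bigl[(h_1,v_2')+(v_1',h_2)\bigr]-\tfrac12\Phi'\bigl[(h_1,v_2)+(v_1,h_2)\bigr].
\end{split}
\end{equation}
The first term on the right integrates to $O(1)$. By the Cauchy--Schwarz inequality and $w\le Cf/t$, the others are bounded by a constant times the sum of the integrands of \eqref{moments} for $j=1,2$ and $f|g_1|\Xi_2^{1/2}+f|g_2|\Xi_1^{1/2}$. This last expression has integral at most $C\sum_j\|f\psi_j\|_\B\le CK$. Since $\int\phi_1\phi_2\,dx=2^{-1/2}\int wU\,dt+O(1)$, we obtain \eqref{square}.
\end{proof}

\section{Radiation condition}

\subsection{Commutator estimate}

Assume Condition~\ref{c2}, and set
\[
N=M-p_3,\qquad Y=Nv,\qquad p_4=N'+\frac2tN=t^{-2}\bigl(t^2(p-p_3)\bigr)' .
\]
Both $\Lambda$ and $c_0$ drop out of $p_4$. It is therefore a multiplication operator, with
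\begin{equation}\label{p4}
t|p_4|\le C(m+t^{-2-\alpha}).
\end{equation}
By \eqref{sys} the pair $(W,Y)$ solves
\begin{equation}\label{sys2}
W'=-\mu W+Y-h,\qquad Y'=(\mu-2/t)Y+NW+p_4v .
\end{equation}
No tangential derivative of $q$ appears. With $G=\ip WY$, define
\[
\mathcal E=b|W|^2-\Im G+\frac{\Re G}{bt}.
\]

\begin{lem}\label{second}
There is $C_0>0$ such that, for every positive locally Lipschitz $\Theta$ with $\theta:=t\Theta'/\Theta\in[0,4]$, and for $t\ge t_{\nu_*}$,
\[
\frac t\Theta(\Theta\mathcal E)'\ge\Bigl(\frac{\theta(4-\theta)}{20}-C_0\eta\Bigr)(|W|^2+|Y|^2)-C_0t\,(|h|+|p_4v|)(|W|+|Y|).
\]
\end{lem}

\begin{proof}
From \eqref{sys2},
\begin{align*}
(|W|^2)'&=-2\Re\mu\,|W|^2+2\Re G-2\Re\ip Wh,\\
G'&=(2ib-2/t)G+|Y|^2+\ip W{NW}-\ip hY+\ip W{p_4v}.
\end{align*}
In $\mathcal E'$ the two terms $\pm2b\Re G$ cancel, and so do the two terms $\pm2t^{-1}\Im G$. What remains is
\begin{align*}
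\mathcal E'={}&(b'-2b\Re\mu)|W|^2+\frac{|Y|^2+\Re\ip W{NW}}{bt}-\Im\ip W{NW}\\
&+O(t^{-2}|G|)+O\bigl((|h|+|p_4v|)(|W|+|Y|)\bigr).
\end{align*}
By \eqref{mubd}, $b'-2b\Re\mu\ge-C\eta/t$ and $|\Im\ip W{NW}|\le Ct^{-2-\alpha}|W|^2$. Since $\Lambda\ge0$ and $|p|\le C\eta$, we also have $\Re\ip W{NW}\ge-C\eta|W|^2$. Replacing $b$ by $1$ costs $O(\eta)(|W|^2+|Y|^2)$. Thus, up to the errors stated in the lemma, $\theta\mathcal E+t\mathcal E'$ is at least
\[
\theta|W|^2-\theta|W||Y|+|Y|^2 .
\]
This form has determinant $\theta(4-\theta)/4$ and trace at most $5$. Its least eigenvalue is therefore at least $\theta(4-\theta)/20$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\nu_*$ so large that $10C_0\eta\le1$ for $t\ge t_{\nu_*}$. For $n>\nu_*$ choose
\[
\theta=\begin{cases}4-20C_0\eta,&t<t_n,\\ 2,&t\in S_n,\\ 20C_0\eta,&t\ge t_{n+1},\end{cases}
\qquad\Theta=\exp\int_{t_n}^t\theta\,\frac{ds}s .
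\]
The coefficient $\theta(4-\theta)/20-C_0\eta$ is non-negative everywhere and at least $1/10$ on $S_n$. As $\int\eta\,dt/t<\infty$, we have $\Theta\asymp\min\{1,t/t_n\}^4$ uniformly in $n$. Put
\[
x_\nu=\|W\|_\nu+\|Y\|_\nu,\qquad s_\nu=\|th\|_\nu+\|tp_4v\|_\nu .
\]
By \eqref{Xi} we have $x_\nu\le CL$. Integrating the inequality of Lemma~\ref{second} gives
\begin{equation}\label{rec}
x_n^2\le Ct_n^{-4}L^2+C\sum_{\nu\ge\nu_*}\min\{1,t_\nu/t_n\}^4s_\nu x_\nu ,
\end{equation}
which is trivially true for $n=\nu_*$ as well.

Fix $j\ge\nu_*$, and let $\vartheta_n=\min\{1,t_n/t_j\}^2$ and $X=\sup_{n\ge\nu_*}\vartheta_nx_n<\infty$. Note that $\vartheta_n\min\{1,t_\nu/t_n\}^2\le\vartheta_\nu$ and $\vartheta_nt_n^{-2}\le t_j^{-2}$. Multiplying \eqref{rec} by $\vartheta_n^2$ we get $X^2\le Ct_j^{-4}L^2+CX\sum\vartheta_\nu s_\nu$, and so
\[
x_j\le X\le Ct_j^{-2}L+C\sum_{\nu\ge\nu_*}\min\{1,t_\nu/t_j\}^2s_\nu .
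\]
By Theorem~\ref{bb}, \eqref{pbd} and \eqref{p4},
\[
L\le C\|\psi\|_\B,\qquad s_\nu\le C\|F_\nu\psi\|_\B+C\bigl(m(R_\nu)+t_\nu^{-2-\alpha}\bigr)\|\psi\|_\B .
\]
The terms $t_\nu^{-2-\alpha}$ contribute $O(t_j^{-2})\|\psi\|_\B$. This is dominated by the term $\nu=0$ of \eqref{kernel}, because $(t_\nu/t_j)^2=(R_\nu/R_j)^{2+\epsilon}$. Finally $|t^{-2}\Lambda v-Y|\le C\hat m|v|$, and the shells with index below $\nu_*$ are covered by Theorem~\ref{bb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rcb}]
(1) For $\beta\le2\kappa$ we have $f(R_n)^\beta\min\{1,R_\nu/R_n\}^{2+\epsilon}\le Cf(R_\nu)^\beta$. Moreover
\[
\sum_\nu\min\{1,R_\nu/R_n\}^{2+\epsilon}m(R_\nu)\le Cf(R_n)^{-\min\{\rho,2\kappa\}},
\]
with an extra factor $1+n$ if $\rho=2\kappa$. For $\epsilon<2$ this is a geometric sum, and for $\epsilon=2$ it follows from $m(R_\nu)\asymp(1+\nu)^{-1-\rho}$. Insert these two bounds into \eqref{kernel}.

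(2) For large $t$ we move $p$ into the phase:
\[
k_1=\sqrt{k^2-p},\qquad\mu_1=ik_1-\frac{k'}{2k},\qquad W_1=v'-\mu_1v .
\]
Then $|W_1-W|\le C\hat m|v|$, so $\|f^\beta W_1\|_\nu\le C\|f^\beta\psi\|_\B$ by (1). We have $W_1'=-\mu_1W_1+t^{-2}\Lambda v-h-p_5v$, where
\[
p_5=\mu_1'+\mu_1^2+k_1^2=p_3+\frac i{k_1}\Bigl(\frac{k'p}k-\frac{p'}2\Bigr)=O(m/t+t^{-2}).
\]
For $E_1=|W_1|^2-\ell$ it follows that
\[
E_1'=-2\Re\ip{W_1}{\mu_1W_1}+\frac2t\ell-\frac2{t^2}\Re\ip{\mu_1v}{\Lambda v}-2\Re\ip{W_1}{h+p_5v}.
\]
Here $\Re\mu_1\le Ct^{-1-\alpha}$, and the gradient of $\mu_1$ on $\Sp$ is $O(m)$. So the third term is at least $-Ct^{-1-\alpha}\ell-Ct^{-1}m|v|\ell^{1/2}$. Let $\Theta=\min\{f,K\}^{2\beta}$, $K\ge1$. As $\beta<\kappa$, there is $\theta_0<2$ with $t\Theta'\le\theta_0\Theta$ for large $t$, and therefore
\[
\frac t\Theta(\Theta E_1)'\ge c\,\ell-C\Bigl(t^{-\alpha}|W_1|^2+m^2|v|^2+|W_1|\bigl(t|g|+(m+t^{-1})|v|\bigr)\Bigr).
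\]
Since $\sum_\nu\sup_{S_\nu}f^\beta(m+t^{-1})<\infty$, integration gives $\int_{t_*}^\infty\Theta\ell\,dt/t\le C\|f^\beta\psi\|_\B^2$. Let $K\to\infty$.

(3) Let $\vartheta=\min\{f,K\}^\beta$ and $\Theta=\vartheta^2\min\{1,t/t_{n+1}\}^\delta$, where $0<\delta<2-2\beta/\kappa$. Lemma~\ref{first} applies, with $B\le Cf^{2\beta}\hat m(t^{-1}+\Gamma w)$, and $\sum_\nu\sup_{S_\nu}f^{2\beta}\hat m<\infty$. As $\Theta'\ge c\vartheta^2/t$ on $S_n$, the finite quantity $X=\sup_{n\ge\nu_*}\|\vartheta W\|_n$ satisfies $X^2\le C\|\psi\|_\B^2+CX\|f^\beta\psi\|_\B$. Let $K\to\infty$.
\end{proof}

\section{Optimality}

We prove Theorem~\ref{opt}, working at $\lambda=0$. For $z=0$ we have $k=1$ and $W=v'-iv$. Suppose $v$ solves the homogeneous equation for large $t$, and $W\to0$. Cutting $v$ off for small $t$ produces a function $\phi$ for which $\psi=H\phi$ has compact support, and $\phi=R(i0)\psi$ by Corollary~\ref{lap}.

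\subsection{Separable examples}

\emph{The Dini condition.} Let $m$ be as in (1). For large $t$ and a small $c>0$, solve
\[
\vartheta'=1-V\sin^2\vartheta,\qquad\varrho'=\tfrac12\varrho V\sin2\vartheta,\qquad V=c_0t^{-2}-c\,m\,t^{-1}\sin2\vartheta,
\]
with $\varrho>0$. Then $v=\varrho\sin\vartheta$ satisfies $v''+(1-V)v=0$. This is \eqref{ode} for radial functions, with $q_1=0$ and $p_2=-c\,m\,t^{-1}\sin2\vartheta$. As $\vartheta'\to1$ and $m$ is monotone, $\int m\sin^22\vartheta\,dt/t=\infty$, so $\varrho\to0$. Choose a large sphere on which the corresponding $\phi$ is non-zero. Extend $\phi$ inside as a radial $W^{2,\infty}$ function without zeros, and put $q=|x|^\epsilon+\Delta\phi/(2\phi)$ there. Then $H\phi=0$ and $0\ne\phi\in\B_0^*$.

Let $\chi_n=\chi(r/R_n)$, where $\chi\in C_0^\infty(\R)$ equals $1$ on $[0,2]$. If \eqref{besov} were true, then letting $z\to0$ in $\chi_n\phi=R(z)(H-z)\chi_n\phi$ would give $\|\chi_n\phi\|_{\B^*}\le C\|[H,\chi_n]\phi\|_\B\to0$. This proves (1).

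\medskip
\emph{The free operator.} Let $q=0$, and let $Z$ be a spherical harmonic of degree $l$. Then $(\Lambda+c_0)Z=(\tau^2-\frac14)Z$ with $\tau=(l+d/2-1)/\gamma$. By the large-argument expansion of the Hankel function, $v=\sqrt t\,H^{(1)}_\tau(t)Z$ satisfies
\[
|v|\to\text{const}>0,\qquad W=\frac{\tau^2-1/4+o(1)}{2it^2}\,v .
\]
Hence \eqref{rad} fails for $\beta>2\kappa$. Since the coefficient depends on $l$, changing the phase $a$ would not help.

For the same $\phi=R(i0)\psi$ we have $\|1_{\{f<K/\Gamma\}}\phi\|^2\ge cK/\Gamma$, whereas $\|R(i\Gamma)\psi\|^2\le C/\Gamma$. Fixing $K$ large, we get $\|(R(i\Gamma)-R(i0))\psi\|_{\cH_{-s}}\ge c\,\Gamma^{s-1/2}$. This is the first assertion of (3).

\medskip
\emph{Resonant reflection.} Let $\rho\le2\kappa$. Choose radial $q_1,q_2$ such that, for large $t$,
\[
p=0,\qquad p_2=f'f^{-1-\rho}\sin2t .
\]
Then $q$ is of order $\rho$ and satisfies Condition~\ref{c2}. Let $z=i\Gamma$ with $0\le\Gamma<1$, and put $D=\exp\bigl(i\int_{t_*}^t(k-1)\,ds\bigr)$ for a fixed large $t_*$. The function $k^{-1/2}\e^{it}D$ solves $u''+(k^2-p_3)u=0$. As $p_2-p_3$ is integrable and $\Im k\ge0$, the usual Volterra iteration gives a radial solution of the homogeneous equation \eqref{ode} with
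\[
v=\e^{it}D(1+o(1)),\qquad v'=i\e^{it}D(1+o(1))\qquad(t\to\infty),
\]
uniformly in $\Gamma$. For $\Gamma=0$ we have $(\e^{it}W)'=\e^{it}p_2v$, so
\[
\e^{it}W(t)=-\int_t^\infty p_2\,\e^{2is}(1+o(1))\,ds=-\frac{i+o(1)}{2\rho}f^{-\rho}.
\]
Hence \eqref{rad} fails for $\beta>\rho$.

Now let $\rho<1$ and $\Gamma>0$. Then $|D|\le C\e^{-c\Gamma f}$. Cutting off $v$ gives $\phi_\Gamma=R(i\Gamma)\psi_\Gamma$, with $\psi_\Gamma$ bounded in $L^2$ and supported in a fixed ball. If \eqref{holder} holds, Cauchy's estimate for $dR/dz$ shows that $|\int\phi_\Gamma^2dx|\le C\Gamma^{\omega-1}$. On the other hand, regarding $v$ as a scalar, \eqref{bilinear} with $U=v^2$ reads
\[
wU=\bigl(\Phi Q-\tfrac12\Phi'U'\bigr)'+\tfrac12\Phi''U'+\Phi'p_2U-\Phi p_2U' .
\]
Since $\Phi=(1+o(1))f/\sqrt2$, the last three terms add up to $2^{-1/2}f^{-\rho}f'D^2(1-\e^{4it}+o(1))$. The term with $\e^{4it}$ integrates to $O(1)$, because $f^{-\rho}f'D^2$ has uniformly bounded variation. Also $D^2=\exp(-\sqrt2\,\Gamma f(1+o(1)))$. Substituting $y=\Gamma f$ and using dominated convergence,
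\[
\Gamma^{1-\rho}\int_{t_*}^\infty wU\,dt\longrightarrow2^{-1/2}\int_0^\infty y^{-\rho}\e^{-\sqrt2y}dy>0\qquad(\Gamma\to0).
\]
Thus $\omega\le\rho$, which completes (3).

\subsection{Non-separable examples}

It remains to prove (4), and the case $\beta=\rho=2\kappa$ of (2). Let $d\ge2$ and $\epsilon<2$, so that $f^\kappa\asymp t$.

Let $Z_j$ be real normalized zonal harmonics of very rapidly increasing degrees, with orders $\tau_j$ as above. The classical bound $|Z_j|\le C(\sin\vartheta)^{1-d/2}$, where $\vartheta$ is the polar angle, shows that they are bounded in $L^{2+\delta}(\Sp)$ for some $\delta>0$. By H\"older's inequality their $L^1$ norms are bounded below. So there are real $\varphi_j\in C^\infty(\Sp)$ with $\sup|\varphi_j|\le1$ and $\ip{Z_j}{\varphi_j}\ge c>0$.

Fix a radial, compactly supported $\psi$ whose outgoing solution for $q=0$ has $v^0=\e^{it}+o(1)$. We shall take $q=r^\epsilon P$, where $P$ is supported in $t\ge\tau_1/2$ and $|P|\le Ct^{-\sigma}$ with $\sigma>1$. Then $\|q\|_{\B^*\to\B}\le C\tau_1^{1-\sigma}$. By the resolvent identity, $\phi=R(i0)\psi$ satisfies $\|v-v^0\|_\nu\le C\tau_1^{1-\sigma}$. Arguing by contradiction, we shall assume that
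\begin{equation}\label{assume}
\|W\|_\nu\le Ct_\nu^{-\sigma'}
\end{equation}
for a certain $\sigma'>1$. Then $(\e^{-it}v)'=\e^{-it}W$ is integrable, so $\xi=\lim\e^{-it}v$ exists in $L^2(\Sp)$. By taking $\tau_1$ large we can make $|\xi-1|$ as small as we wish.

For $|x|<1$ define $t$ and $v$ with $|x|$ in place of $r$. Then $x_j=\ip{Z_j}v$ solves
\begin{equation}\label{bessel}
x_j''+\bigl(1-(\tau_j^2-\tfrac14)t^{-2}\bigr)x_j=\ip{Z_j}{Pv},\qquad t>0 .
\end{equation}
The regular solution of the homogeneous equation is $y_j=\sqrt t\,J_{\tau_j}(t)$. We use the following standard facts \cite{Wa}:
\begin{gather*}
\int_0^\infty J_\tau^2\,\frac{dt}t=\frac1{2\tau},\qquad|J_\tau(t)|\le\Bigl(\frac{\e t}{2\tau}\Bigr)^\tau,\\
J_\tau(\tau+s)\asymp\tau^{-1/3}\quad(0\le s\le1,\ \tau\text{ large}),\qquad
y_j^2+y_j'^2\asymp1\quad(t\ge2\tau_j).
\end{gather*}

\emph{The one-sided condition.} Let $\sigma=\rho/\kappa\in(1,2]$, and fix a non-zero $\chi\in C_0^\infty((0,1))$ with $\chi\ge0$. Choose $u_j\in C_0^\infty((\tau_j/2,2\tau_j))$ with $0\le u_j\le C$ and $u_j'\le C/\tau_j$, and with $u_j'\le-\sup|\chi'|$ on $[\tau_j,\tau_j+1]$. Put
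\[
P=\sum_j\tau_j^{-\sigma}\bigl(u_j(t)+\chi(t-\tau_j)\varphi_j\bigr).
\]
Then $|P|\le Ct^{-\sigma}$ and $tP'\le Ct^{-\sigma}$, so $q=q_1$ is of order $\rho$. If (4) were false for this $q$, then \eqref{assume} would hold for some $\sigma'$ with $\max\{1,\sigma-1/6\}<\sigma'\le\sigma$.

Write $T=\tau_j$ and $W_j=x_j'-ix_j$. By \eqref{bessel},
\[
(T^2-\tfrac14)t^{-2}x_j=W_j'+iW_j-\ip{Z_j}{Pv}.
\]
Multiply by $\bar x_j$ and by the square of a cut-off supported in $[T/8,8T]$. Integrate by parts, using $x_j'=ix_j+W_j$. This gives $\|x_j\|_{L^2(T/4,4T)}\le CT^{1/2-\sigma'}$. The first Bessel identity and the equation for $y_j$ show that $y_j$ and $y_j'$ have norm $O(T^{1/2})$ in $L^2(T/4,4T)$. Test \eqref{bessel} with $\zeta y_j$, where $\zeta$ is a cut-off at scale $T$, supported in $[T/4,4T]$ and equal to $1$ on $[T/2,2T]$. We obtain
\[
\int_{T/2}^{2T}y_j\ip{Z_j}{Pv}\,dt=\int(2\zeta'y_j'+\zeta''y_j)x_j\,dt=O(T^{-\sigma'}).
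\]
On the left, $u_j$ contributes $O(T^{1-\sigma-\sigma'})=O(T^{-\sigma'})$. The other contribution is
\[
T^{-\sigma}\int y_j\,\chi(t-T)\,\e^{it}\bigl(\ip{Z_j}{\varphi_j\xi}+o(1)\bigr)dt .
\]
Its modulus is at least $cT^{1/6-\sigma}$, since $y_j\asymp T^{1/6}$ and $\cos(t-T)\ge\cos1$ on $[T,T+1]$. As $j\to\infty$ this contradicts $\sigma'>\sigma-1/6$, and (4) follows.

\medskip
\emph{The double endpoint.} Let
\[
P=t^{-3}\sum_j1_{[2\tau_j,4\tau_j]}(t)\operatorname{sgn}\bigl(y_j(t)\cos t\bigr)\,\varphi_j .
\]
Then $q=q_2$ is of order $2\kappa$ and satisfies Condition~\ref{c2}. Suppose that \eqref{assume} holds with $\sigma'=2$. Near $t=0$ the function $x_j$ is a multiple of $y_j$, so Green's formula for \eqref{bessel} gives
\[
\sqrt{2/\pi}\,|\ip{Z_j}\xi|=\Bigl|\int_0^\infty y_j\ip{Z_j}{Pv}\,dt\Bigr| .
\]
As $y_j^2+y_j'^2\asymp1$ and $y_j$ solves an equation with bounded coefficients, $\int_{2\tau_j}^{4\tau_j}|y_j\cos t|\,dt\ge c\tau_j$. Thus the $j$-th term of $P$ contributes at least $c\tau_j^{-2}$ to the real part of the integral. Later terms contribute $O(\tau_{j+1}^{-2})$, and earlier ones are exponentially small in $\tau_j$. Hence $\tau_j^2|\ip{Z_j}\xi|\ge c$ for large $j$, and $\Lambda\xi\notin L^2(\Sp)$.

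On the other hand, $t^2(W'+iW)=(\Lambda+c_0)v+t^2Pv$. Project onto the span of $Z_1,\dots,Z_n$, and integrate against $T^{-1}\chi(t/T-1)\e^{-it}$. By \eqref{assume} and an integration by parts, the left-hand side is bounded uniformly in $n$ and $T$. As $T\to\infty$, the right-hand side tends to $\int\chi$ times the projection of $(\Lambda+c_0)\xi$. So $\sum_j\tau_j^4|\ip{Z_j}\xi|^2<\infty$, a contradiction. This completes (2) and the proof of Theorem~\ref{opt}. \qed

\appendix
\section{Rellich's theorem}

The following extends the Rellich theorems of \cite{It0,It1} to Condition~\ref{c1}. The argument is that of Kato \cite{Ka}; compare \cite[Theorem XIII.58]{RS}.

\begin{thm}\label{rellich}
Assume Condition~\ref{c1}, and let $\lambda\in\R$. If $0\ne\phi\in L^2_{\rm loc}$ and $(H-\lambda)\phi=0$, then $\liminf_{\nu\to\infty}\|F_\nu\phi\|_{\B^*}>0$.
\end{thm}

\begin{proof}
Absorb $-\lambda w$ into $p$. Then $v''+(1-M)v=p_2v$, with $p\to0$, $tp'\le C\eta$ and $t|p_2|\le C\eta$. Let $E=|v'|^2+|v|^2-\ip v{Mv}$. For large $t$ we have $|v|^2+|v'|^2\le2(E+\ell)$, so
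\[
E'=\frac2t\ell-\ip v{p'v}+2\Re\ip{v'}{p_2v}\ge\frac2t\ell-C\frac\eta t(|v|^2+|v'|^2)\ge-2C\frac\eta tE .
\]
Suppose that $E>0$ at some large $t$. Then $\liminf E>0$, and hence $\liminf(|v|^2+|v'|^2)>0$. The interior estimate of Lemma~\ref{ell}, applied on the middle third of each shell, gives the assertion.

We may therefore assume $E\le0$ for all large $t$. For $n\ge0$ put $v_n=t^nv$ and
\[
E_n=t^2|v_n'|^2+\bigl(t^2-t+n(n+1)\bigr)|v_n|^2-t^2\ip{v_n}{Mv_n}.
\]
A computation gives
\[
E_n'=(4n+2)t|v_n'|^2+(2t-1)|v_n|^2-\ip{v_n}{(t^2p)'v_n}+2\Re\ip{v_n'}{(t^2p_2-t)v_n}.
\]
Since $(t^2p)'\le o(t)$ and $t^2p_2=o(t)$, we have $E_n'\ge0$ for $t\ge T_0$, with $T_0$ independent of $n$. By unique continuation for locally bounded potentials \cite[Theorem XIII.63]{RS}, there is $T>T_0$ with $v(T)\ne0$. Fix $n$ so large that $E_n(T)>0$. Then for $t\ge T$
\[
0<t^{-2n-2}E_n=E+\frac nt(|v|^2)'+\Bigl(\frac{n(2n+1)}{t^2}-\frac1t\Bigr)|v|^2 .
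\]
So $|v|^2$ is eventually strictly increasing, and the assertion follows.
\end{proof}

\end{document}
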